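\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=2.3cm,vmargin=2.8cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label={\rm(\roman{enumi})}}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
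\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{On the even coefficients of negative eta powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the partition function $p(n)$ is even for at least $X^{13/16-\varepsilon}$ integers $n\le X$, and likewise for the coefficients of every negative power of the Dedekind $\eta$-function. The best previous exponent is $4/5$. The bound comes from a statement about each progression $\ell n+\delta_\ell$, where $24\delta_\ell\equiv1 \pmod \ell$. In particular, for every large prime $\ell$ this progression contains an even partition value with $n\le \ell^{1/2+\varepsilon}$. We multiply a Hecke image of $\eta^{-1}$ by theta series of prime level, remove its poles with the Cartier operator, and use Jacobi forms modulo~$2$ to bound the support of the result from below. To compare different levels we use Vojta's height inequality, recently proved by OpenAI.
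\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p(n)$ denote the number of partitions of $n$. Parkin and Shanks \cite{PS} conjectured that $p(n)$ is even half of the time, that is,
\[
N_{\rm even}(X)\coloneqq\#\{n\le X \mid p(n)\equiv 0 \pmod 2\}\sim X/2 .
\]
It is not known whether either parity occurs with positive density.

We recall what is known. Kolberg \cite{Ko} proved that both parities occur infinitely often. Nicolas, Ruzsa and S\'ark\"ozy \cite{NRS} obtained $N_{\rm even}(X)\gg\sqrt X$, and Bella\"iche and Nicolas \cite{BN} gained a factor of $\log\log X$ using modular forms modulo~$2$. Bella\"iche, Green and Soundararajan \cite{BGS} found $\gg\sqrt X/\log\log X$ odd values. The exponent $1/2$ was passed only very recently, by Wang. He first reached $3/4$ up to logarithms \cite{W1}, and then proved \cite{W2} that each parity occurs
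\begin{equation}\label{eq:wang}
\gg X^{4/5}/\log X
\end{equation}
times up to $X$, for $p(n)$ and for all multipartition functions.

We use the notation of Charlton, Mauth and Medvedovsky \cite{CMM}. Let $q=e^{2\pi i\tau}$ and $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$. For a nonzero integer $r$ put $m_r=24/\gcd(24,r)$ and $b_r=r/\gcd(24,r)$, and write
\[
P_r(q)\coloneqq\eta^r(m_r\tau)=\sum_{n\ge0}p_r(n)\,q^{m_rn+b_r}.
\]
Thus $p_{-1}=p$, and $p_{-k}$ is the $k$-multipartition function. For a prime $\ell>3|r|$, let $\delta_{\ell,r}$ be the least $\delta\ge0$ with $\ell\mid m_r\delta+b_r$. The coefficients of $U_\ell(P_r)$ are then the numbers $p_r(\ell n+\delta_{\ell,r})$. For $r=-1$ we recover $\delta_\ell\equiv 24^{-1}\pmod\ell$, which defines the progressions of Ramanujan's congruences.

For $r>0$, the parity of the first term $p_r(\delta_{\ell,r})$ is studied in \cite{CMM} through Galois representations, as a model for the partition function. Here we work with $r<0$ itself. If $r$ is even, then $p_r(n)$ is even for all odd $n$, so we take $r$ odd. Our main result improves the exponent in \eqref{eq:wang} for even values.

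\begin{thma}\label{thm:A}
Let $r<0$ be odd and let $\varepsilon>0$. For all sufficiently large $X$,
\[
\#\{n\le X \mid p_r(n)\equiv0\pmod 2\}\ \ge\ X^{13/16-\varepsilon}.
\]
In particular $N_{\rm even}(X)\ge X^{13/16-\varepsilon}$.
\end{thma}

We deduce this from a result about a single prime $\ell$.

\begin{thma}\label{thm:B}
Let $r<0$ be odd and let $0<\varepsilon<\frac1{10}$. For every sufficiently large prime $\ell$, and every $N$ with $\ell^{1/2+\varepsilon}\le N\le\ell$,
\[
\#\{0\le n\le N \mid p_r(\ell n+\delta_{\ell,r})\equiv0\pmod 2\}\ \ge\ \ell^{-\varepsilon}\min\Big(N^{1/2},\ \frac{N^3}{\ell^{3/2}}\Big).
\]
\end{thma}

So about $\sqrt N$ even values occur as soon as $N\ge\ell^{3/5}$. The argument behind \eqref{eq:wang} gives this many, for most $\ell$, when $N\asymp\ell^{2/3}$. Griffin and Ono \cite{GO} showed that the first \emph{odd} value of $p(\ell n+\delta_\ell)$ has $n<(\ell^2-1)/24$. The lower end of the range in Theorem~\ref{thm:B} gives a counterpart for even values.

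\begin{thma}\label{thm:C}
Let $r<0$ be odd and let $\varepsilon>0$. For every sufficiently large prime $\ell$ there is an $n$ with $0\le n\le\ell^{1/2+\varepsilon}$ such that $p_r(\ell n+\delta_{\ell,r})$ is even.
\end{thma}

\begin{remark}
All the results we quote in the proofs are classical, with one exception. This is Vojta's height inequality with truncated counting function, conjectured in \cite{V} and proved in the recent preprint \cite{OAI}. We state it as Theorem~\ref{thm:vojta} and use it as a black box, only in Section~\ref{sec:counting}. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} depend on it. Without it, we still obtain Theorem~\ref{thm:C} for almost all primes (Remark~\ref{rk:free}).

Our results fall short of positive density, and we do not improve \eqref{eq:wang} for odd values. The Appendix shows where the two parities differ.
\end{remark}

We now describe the method for $r=-1$. As in \cite{W1,W2}, we start from $F=T_\ell P_{-1}$ modulo~$2$. Its first coefficients are the numbers $p(\ell n+\delta_\ell)$, and the obstacle is its pole $q^{-\ell}$. In \cite{W2} the effect of this pole is divided among the conjugates in a norm. We remove the pole instead. Multiply $F$ by a theta series $\sum q^{k^2/d}$ of prime level $d$, and keep only the exponents divisible by a power of two $Q$. Modulo~$2$ this last step is an iterate of the Cartier operator, and it raises neither the weight nor the level. A polar term survives only if $k^2\equiv \ell d\pmod Q$ for some $k<\sqrt{\ell d}$, which is rare when $\ell d$ is small compared with $Q^2$.

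What remains is a holomorphic vector-valued form of bounded weight. Such a form either vanishes or has $\gg\sqrt d$ nonzero coefficients of bounded exponent. On the other hand, a series with all coefficients odd behaves differently at the different cusps of an auxiliary curve $X_0(\ell_1\ell_2)$. These two facts together give $\gg\sqrt d$ even values for each $d$. Vojta's inequality shows that the values found for different $d\le Q^{1/3-\varepsilon}$ are essentially distinct. Taking $d\approx Q^{1/3}$ and $\ell\approx Q^{5/3}$, we find about $Q^{13/6}$ even values up to $Q^{8/3}$.

Some ingredients have earlier sources. Multiplication by a theta series is used in \cite{BN,BGS,W1}, and \cite{W1} detects even values from congruences with an odd number of terms. The order of a Jacobi form along torsion sections, which we average in Section~\ref{sec:theta}, is studied in characteristic zero in \cite{GSZ}. The count in Section~\ref{sec:counting} is a relative of Zhao's conjecture on the large sieve with square moduli, and it is noted in \cite{BCLZ} that Vojta's inequality implies that conjecture.

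The paper is organized as follows. Section~\ref{sec:reform} fixes notation and states the two propositions on which the theorems rest. Section~\ref{sec:review} reviews modular forms modulo~$2$ of odd level, and Section~\ref{sec:theta} treats theta series. The two propositions are proved in Sections~\ref{sec:key} and~\ref{sec:counting}, and the theorems in Section~\ref{sec:proofs}.

\section{Reformulating the problem}\label{sec:reform}

Fix an odd $r<0$. Implied constants may depend on $r$ and $\varepsilon$. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\Z$, and $\Z_{(2)}$ for the ring of rationals with odd denominator.

Put $\kappa=1$ if $3\mid r$, and $\kappa=3$ otherwise. Then $m_r=8\kappa$ and $\gcd(b_r,8\kappa)=1$, and every unit modulo $8\kappa$ has square $1$. Let $c(n)\in\FF_2$ be the coefficient of $q^n$ in $P_r$ modulo~$2$. It vanishes unless $n\ge b_r$ and $n\equiv b_r\pmod{8\kappa}$. For a prime $\ell>3|r|$ set
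\[
E=E(\ell,N)\coloneqq\{m\in\Z\mid 0<m<N,\ \ \ell m\equiv b_r\pmod{8\kappa},\ \ c(\ell m)=0\}.
\]
If $m\in E$, then $\ell m=m_r(\ell n+\delta_{\ell,r})+b_r$ for a unique $n$ with $0\le n\le N$, and $p_r(\ell n+\delta_{\ell,r})$ is even. So it suffices to bound $\#E$ from below.

Let $\ell_1<\ell_2$ be the two least primes greater than $3|r|$ such that
\begin{equation}\label{eq:aux}
\ell\ell_1\equiv\ell\ell_2\equiv-b_r\pmod{8\kappa}.
\end{equation}
They depend only on $r$ and on $\ell$ modulo $24$, so they are bounded in terms of $r$. Put
\begin{align*}
E^*&\coloneqq\{m\in\Z\mid \text{one of $\ell_1m$, $\ell_2m$, $m/\ell_1$ lies in $E$}\},\\
\Omega&\coloneqq\{u\ell_i^{\pm1}\mid 1\le u\le|b_r|,\ i=1,2\}\subset\Z_{(2)} .
\end{align*}
Note that $\#E^*\le3\,\#E$. The next definition involves a constant $B$, which Proposition~\ref{prop:key} will fix.

\begin{definition}\label{def:adm}
Let $Q\ge4$ be a power of $4$. A prime $d>B$ with $d\equiv1\pmod{24}$ is \emph{admissible} for $(\ell,Q)$ if
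\begin{enumerate}
\item there is no pair of an odd integer $k$ and an $x\in\Omega$ with $k^2\le B\ell d$ and $k^2\equiv x\ell d\pmod Q$;
\item $\|2h\sqrt Q/d\|\ge d^{-1/4}$ for all integers $1\le h\le B$.
\end{enumerate}
\end{definition}

The first proposition contains all of the modular input.

\begin{prop}\label{prop:key}
The following holds if $B$ is large enough in terms of $r$. Let $\ell$ be prime, let $Q\ge4$ be a power of $4$, suppose $BQ<N\le\ell$, and let $d$ be admissible for $(\ell,Q)$. Then there are at least $\sqrt d/B$ pairs of integers $(m,k)$ with
\begin{equation}\label{eq:pairs}
m\in E^*,\qquad k\text{ odd},\qquad k^2\le BdQ,\qquad k^2\equiv-md\pmod Q .
\end{equation}
\end{prop}

The second limits the number of $d$ for which one $m$ can appear in \eqref{eq:pairs}. It will also show that most $d$ are admissible.

\begin{prop}\label{prop:count}
Let $\varepsilon>0$. Uniformly in powers of two $Q$, in $x\in\Z_{(2)}$ and in $D,K\ge1$,
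\[
\#\{(d,k)\mid d\le D\text{ an odd prime},\ \ 0<k\le K\text{ odd},\ \ k^2\equiv xd\pmod Q\}\ll 1+\frac{(DK)^{1+\varepsilon}}{Q}.
\]
\end{prop}

\section{Review of modular forms modulo 2 of odd level}\label{sec:review}

\subsection{The ring of forms}
Fix a valuation ring $\OO$ above $2$ in the field generated by all roots of unity. Its residue field $\FF$ is an algebraic closure of $\FF_2$. By an \emph{integral form} we mean a weakly holomorphic modular form on $\Gamma(L)$, for some odd $L$, of weight divisible by $4$, whose Fourier coefficients lie in $\OO$ and generate a number field. We use three standard facts.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $g$ is integral, then so is $g|\gamma$ for every $\gamma\in\SL_2(\Z)$. This is the $q$-expansion principle \cite[\S1.6]{Ka}, \cite[VII.3]{DR}.
\item Applying a Galois automorphism to the coefficients of a form on $\Gamma(L)$ gives a form on $\Gamma(L)$ of the same weight \cite[Theorem~3.52]{Sh}.
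\item A holomorphic integral form of level $1$ and weight $w$ with nonzero reduction has a unit coefficient of index at most $w/12$ \cite{St}.
\end{enumerate}
In (a) and (b) one reduces to cusp forms by multiplying by a power of $\Delta=\eta^{24}$.

Let $\MM_w$ be the space of reductions of integral forms of weight $w$. Its elements are series $g=\sum a_xq^x$ over $\FF$, with exponents $x\in\Z_{(2)}$ that are bounded below and have bounded denominator. Write $\ord g$ for the least exponent that occurs, with $\ord 0=\infty$. Since $E_4\equiv1\pmod 2$, we have $\MM_w\subset\MM_{w+4}$, and $\MM=\bigcup_w\MM_w$ is an integral domain.

If an integral form reduces to zero, apply (a) to its quotient by a uniformizer of its coefficient field. This shows that the slash action descends to $\MM$. So $\SL_2(\Z)$ acts on $\MM$ by $\FF$-algebra automorphisms that preserve each $\MM_w$. The action extends to integer matrices of odd positive determinant. Indeed such a matrix is a product $\gamma\sm{n_1}{n_2}{0}{n_3}$ with $\gamma\in\SL_2(\Z)$ and $n_1,n_3>0$ odd, and
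\[
\Big(\sum a_xq^x\Big)\Big|\sm{n_1}{n_2}{0}{n_3}=\sum a_x\,e(xn_2/n_3)\,q^{xn_1/n_3}.
\]
Let $\MM_w(L)$ denote the elements of $\MM_w$ fixed by $\Gamma(L)$. Their exponents lie in $\frac1L\Z$. An average over $\SL_2(\Z)$ will mean the average over any finite quotient through which the function factors.

\begin{lemma}\label{lem:sturm}
If $g\in\MM_w$ is nonzero, then the average of $\ord(g|\gamma)$ over $\gamma\in\SL_2(\Z)$ is at most $w/12$.
\end{lemma}

\begin{proof}
Lift $g$ to weight $w$ and level $L$, and multiply the translates of the lift over $\SL_2(\Z/L\Z)$. The product has level $1$ and weight $w\cdot\#\SL_2(\Z/L\Z)$, and its reduction $\prod_\gamma g|\gamma$ is nonzero. Multiply by a power of $\Delta$ to make it holomorphic, and apply (c).
\end{proof}

\subsection{The Cartier operator}
Define
\[
\CC\Big(\sum a_xq^x\Big)\coloneqq\sum_{x\in\Z_{(2)}}a_{2x}^{1/2}\,q^x .
\]
This map is additive, and $\CC(\lambda g)=\lambda^{1/2}\CC(g)$ for $\lambda\in\FF$.

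\begin{lemma}\label{lem:cartier}
For $w\ge4$ we have $\CC(\MM_w)\subset\MM_w$. Moreover $\CC(g|\gamma)=(\CC g)|\gamma$ for all $g\in\MM$ and $\gamma\in\SL_2(\Z)$.
\end{lemma}

\begin{proof}
On forms of weight $w$ and odd level, $T_2=U_2+2^{w-1}V_2\langle2\rangle$. The diamond operator $\langle2\rangle$ preserves integrality by (a), so $T_2$ reduces to $U_2$. Follow it by an automorphism that preserves $\OO$ and induces $\lambda\mapsto\lambda^{1/2}$ on $\FF$. By (b), this proves the first claim.

Call $x\in\Z_{(2)}$ even or odd according to its numerator. Modulo~$2$, both $\Delta$ and $\Delta^{-1}$ have only odd exponents. Hence
\[
g=(\CC g)^2+\Delta^{-1}\big(\CC(\Delta g)\big)^2
\]
is the decomposition of $g$ into its even and odd parts. Apply $\gamma$, which fixes $\Delta$. The first term on the right is still a square, and the second is still $\Delta^{-1}$ times a square. So the even part of $g|\gamma$ is $((\CC g)|\gamma)^2$.
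\end{proof}

\subsection{Hecke operators}
For a prime $p\ge5$ and $g=\sum a_xq^x\in\MM_0(3)$, put
\[
V_pg=g\big|\sm p001,\qquad U_pg=\sum_{i=0}^{p-1}g\big|\sm1{3i}0p=\sum_{x\in\frac13\Z}a_{px}q^x,\qquad T_pg=U_pg+V_pg .
\]
The form $V_pg$ is fixed by $\Gamma(3)\cap\Gamma_0(p)$. The double coset $\Gamma(3)\sm p001\Gamma(3)$ has representatives $\sm p001$ and $\pm\sm1{3i}0p$ for $0\le i<p$, where $p\equiv\pm1\pmod3$. Therefore
\begin{equation}\label{eq:trace}
T_pg=\sum_{\gamma\in(\Gamma(3)\cap\Gamma_0(p))\backslash\Gamma(3)}(V_pg)|\gamma ,
\end{equation}
a sum of $p+1$ terms. In particular $T_pg\in\MM_0(3)$ and $U_pg\in\MM_0(3p)$.

\section{Theta series of prime level}\label{sec:theta}

In this section $d\equiv1\pmod{24}$ is prime, $Q=2^s$, $S=\sm0{-1}10$ and $T=\sm1101$.

\subsection{Transformation laws}
For $b\in\Z/d\Z$ and a row vector $v=(\alpha,\beta)\in\Z_{(2)}^2$, define a series over $\FF$ by
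\[
\Theta_{b,v}\coloneqq\sum_{\substack{k\in\Z,\ k\equiv b\ (d)\\ \gcd(k,2\kappa)=1}}e(8k\beta)\,q^{(k+4\kappa d\alpha)^2/(\kappa d)},\qquad\Theta_b\coloneqq\Theta_{b,(0,0)} .
\]
Changing $v$ by an element of $\Z^2$ multiplies $\Theta_{b,v}$ by a nonzero constant independent of $b$.

\begin{lemma}\label{lem:theta}
We have $\Theta_{b,v}\in\MM_4$. There is a primitive $d$th root of unity $\zeta\in\FF$, and there are constants $\xi_v,\xi_v'\in\FF^\times$ independent of $b$, such that
\[
\Theta_{b,v}|T=\xi_v\,\zeta^{b^2}\,\Theta_{b,vT},\qquad
\Theta_{b,v}|S=\xi'_v\sum_{b'\bmod d}\zeta^{-2bb'}\,\Theta_{b',vS}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the primitive quadratic character modulo $4\kappa$, and put
\[
\vartheta_b(\tau,z)=\sum_{k\equiv b\ (d)}\chi(k)\,e\Big(\frac{k^2\tau}{8\kappa d}+kz\Big),\qquad
\vartheta_{b,v}(\tau)=e(2\kappa d\alpha^2\tau)\,\vartheta_b(\tau,\alpha\tau+\beta).
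\]
The series $\vartheta_{b,v}^8$ reduces to $\Theta_{b,v}$. Let $\omega$ be the $d$th root of unity with $\omega^{8\kappa}=e(1/d)$. Since $d\equiv1\pmod{8\kappa}$, we have $e(1/(8\kappa d))=e(1/(8\kappa))\,\omega$.

The functions $\theta_\mu=\sum_{k\equiv\mu\,(2n)}e(k^2\tau/(4n)+kz)$ satisfy \cite[\S5]{EZ}
\[
\theta_\mu\Big(-\frac1\tau,\frac z\tau\Big)=\sqrt{\frac{\tau}{2ni}}\;e\Big(\frac{nz^2}{\tau}\Big)\sum_{\nu\bmod 2n}e\Big(-\frac{\mu\nu}{2n}\Big)\theta_\nu(\tau,z).
\]
Take $n=2\kappa d$, multiply by $\chi(\mu)$, and sum over the classes $\mu\equiv b\pmod d$. By the Chinese remainder theorem, the sum of $\chi(\mu)e(-\mu\nu/(2n))$ equals $\omega^{-2b\nu}\chi(-\nu)$ times the Gauss sum of $\chi$. This Gauss sum is $\sqrt{4\kappa}$ or $i\sqrt{4\kappa}$. Setting $z=\beta\tau-\alpha$, we obtain
\[
\vartheta_{b,v}(-1/\tau)=\epsilon\sqrt{\tau/d}\;e(-4\kappa d\alpha\beta)\sum_{b'}\omega^{-2bb'}\vartheta_{b',vS}(\tau),\qquad\epsilon^8=1 .
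\]
Directly from the definition,
\[
\vartheta_{b,v}(\tau+1)=e\big(2\kappa d\alpha^2+\tfrac1{8\kappa}\big)\,\omega^{b^2}\,\vartheta_{b,vT}(\tau).
\]

Let $\rho$ be odd, and consider the span of all products of eight series $\vartheta_{b,v}$ with $v\in\rho^{-1}\Z^2$. It is finite-dimensional, and the two formulas show that it is stable under $\SL_2(\Z)$ in weight $4$. Products of theta series are modular for congruence subgroups, so the kernel of this action is a normal congruence subgroup. Put $L=\kappa d\rho^2$. Each of the eight factors has its exponents in $\frac1{8\kappa d}+\frac1L\Z$, so the kernel contains $T^L$. By Wohlfahrt's theorem \cite{Wo}, a congruence subgroup whose cusp widths all divide $L$ contains $\Gamma(L)$. Thus $\vartheta_{b,v}^8$ is an integral form of weight $4$. Finally, raise the two formulas to the eighth power and reduce, taking for $\zeta$ the reduction of $\omega^8$.
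\end{proof}

\subsection{The theta transform}
For $g\in\MM_0$ define
\[
\Psi_b(g)\coloneqq\CC^s(g\,\Theta_b)\in\MM_4,\qquad
\KK\coloneqq\{g\in\MM_0\mid\Psi_b(g)=0\text{ for all }b\}.
\]
The span of the $\Theta_b$ is stable under $\SL_2(\Z)$ by Lemma~\ref{lem:theta}. By Lemma~\ref{lem:cartier}, the additive group $\KK$ is therefore stable under $\SL_2(\Z)$.

When $g$ has exponents in $\frac1\kappa\Z$ and coefficients in $\FF_2$, we write $g=\sum_mg[m]q^{m/\kappa}$. Then
\begin{equation}\label{eq:psi}
\Psi_b(g)=\sum_{n\in\Z}\Bigg(\sum_{\substack{dm+k^2=Qn\\ k\equiv b\ (d),\ \gcd(k,2\kappa)=1}}g[m]\Bigg)q^{n/(\kappa d)} .
\end{equation}

\begin{prop}\label{prop:support}
Let $L$ be odd and put $I=\#\SL_2(\Z/L\Z)$. Let $g\in\MM_0(L)$ with $g\notin\KK$, and suppose that $\ord\Psi_b(g|\gamma)\ge0$ for all $b$ and all $\gamma\in\SL_2(\Z)$. Then
\[
\#\{b\bmod d\mid\ord\Psi_b(g)\le2I\}\gg\sqrt{d/I},
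\]
with an absolute implied constant.
\end{prop}

\begin{proof}
Both $-1$ and $2$ are squares modulo $d$, so we can choose $\lambda\in\Z/d\Z$ with $\lambda^2=-1/Q$. For $h\in\MM_0$ put
\[
\Phi_v(h)\coloneqq\sum_{b\bmod d}\Psi_b(h)\,\Theta_{\lambda b,v}\in\MM_8 .
\]
These are the values of a Jacobi form modulo~$2$ at torsion points. By Lemmas~\ref{lem:cartier} and~\ref{lem:theta}, up to nonzero constants independent of $b$,
\[
\Psi_b(h)|T=\zeta^{b^2/Q}\,\Psi_b(h|T),\qquad\Psi_b(h)|S=\sum_{b'}\zeta^{-2bb'/Q}\,\Psi_{b'}(h|S).
\]
Under $T$, the factors $\zeta^{b^2/Q}$ and $\zeta^{\lambda^2b^2}$ in $\Phi_v(h)$ cancel. Under $S$, the product $\Psi_{b'}(h|S)\,\Theta_{\lambda b'',vS}$ acquires the coefficient $\sum_b\zeta^{-2b(b'-b'')/Q}$. This is $d=1$ if $b'=b''$, and $0$ otherwise. As $S$ and $T$ generate $\SL_2(\Z)$, we conclude that
\begin{equation}\label{eq:phi}
\Phi_v(h)|\gamma\in\FF^\times\cdot\Phi_{v\gamma}(h|\gamma)\qquad\text{for all }\gamma\in\SL_2(\Z).
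\end{equation}

The form $\Phi_{(0,\beta)}(g)$ is the value at $Y=e(8\beta)$ of
\[
\sum_{\gcd(k,2\kappa)=1}Y^k\,q^{k^2/(\kappa d)}\,\Psi_{k/\lambda}(g).
\]
This is a series in $q$ whose coefficients are Laurent polynomials in $Y$, and it is nonzero because $g\notin\KK$. A nonzero Laurent polynomial has finitely many roots. So there is a prime $\rho>\max(d,L)$ such that $\Phi_{v_0}(g)\neq0$ for $v_0=(0,1/\rho)$.

By Lemma~\ref{lem:sturm} and \eqref{eq:phi}, the average of $\ord\Phi_{v_0\gamma}(g|\gamma)$ over $\gamma$ is at most $2/3$. Every term is nonnegative by hypothesis. The elements of $\Gamma(L)$ make up a proportion $1/I$ of the group. For these, $g|\gamma=g$, and $v_0\gamma$ is uniformly distributed over the nonzero $v\in(\rho^{-1}\Z/\Z)^2$. Hence the average of $\ord\Phi_v(g)$ over such $v$ is at most $2I/3$, and at least half of them satisfy $\ord\Phi_v(g)\le2I$.

For each of the latter $v=(\alpha,\beta)$ there is a $b$ with $\ord\Psi_b(g)\le2I$ and $\ord\Theta_{\lambda b,v}\le2I$. The second inequality implies
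\[
\|4\kappa\alpha+\lambda b/d\|\le\sqrt{2I\kappa/d}.
\]
For a given $b$ this holds for a proportion $O(\sqrt{I/d}+1/\rho)=O(\sqrt{I/d})$ of the $v$. So $\gg\sqrt{d/I}$ values of $b$ are needed.
\end{proof}

\section{Even coefficients from one admissible prime}\label{sec:key}

In this section we prove Proposition~\ref{prop:key}. Enlarging $B$ strengthens its hypotheses and weakens its conclusion, so we do so freely. In particular $\ell$ and $d$ exceed $\ell_2$.

\subsection{Three forms}
The function $\eta^8$ has weight $4$, and $\SL_2(\Z)$ acts on it by a cubic character that is trivial on $\Gamma(3)$. Since $r<0$, the reduction of $\eta^{8r}$ is an element
\[
f=\sum_nc(n)q^{n/\kappa}\in\MM_0(3)
\]
on which $\SL_2(\Z)$ acts by scalars. Put
\[
F=T_\ell f,\qquad G=U_{\ell_1}F+U_{\ell_2}F,\qquad H=T_{\ell_1}F .
\]
Then $F,H\in\MM_0(3)$ and $G\in\MM_0(3\ell_1\ell_2)$.

The negative exponents of $F$ are among the $-u\ell/\kappa$ with $1\le u\le|b_r|$, and $\ell_i\nmid u\ell$. Also $F$ has no constant term. So $G$ has only positive exponents, and the nonpositive exponents of $H$ are among the $-u\ell\ell_1/\kappa$.

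For $0<m<\ell$ we have $F[m]=c(\ell m)$. Now let $0<m<N/\ell_2$. By \eqref{eq:aux}, $G[m]=H[m]=0$ unless $m\equiv-1\pmod{8\kappa}$. If $m\equiv-1\pmod{8\kappa}$ and $m\notin E^*$, then $F[\ell_1m]=F[\ell_2m]=1$, and also $F[m/\ell_1]=1$ when $\ell_1\mid m$. Therefore, for $0<m<N/\ell_2$ with $m\notin E^*$,
\begin{equation}\label{eq:model}
G[m]=0,\qquad H[m]=\begin{cases}1&\text{if $m\equiv-1\pmod{8\kappa}$ and $\ell_1\nmid m$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:nopole}
We have $\ord\Psi_b(G|\gamma)\ge0$ for all $b$ and all $\gamma\in\SL_2(\Z)$.
\end{lemma}

\begin{proof}
For $\gamma'\in\SL_2(\Z)$, the form $F|\gamma'$ is a linear combination of translates of $f$ by upper triangular matrices of determinant $\ell$. Its negative exponents are thus among the $-u\ell^{\pm1}/\kappa$ with $1\le u\le|b_r|$. They also lie in $\frac13\Z$, so only the $-u\ell/\kappa$ can occur.

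In turn, $G|\gamma$ is a sum of translates of such forms $F|\gamma'$ by upper triangular matrices of determinant $\ell_1$ or $\ell_2$. Its negative exponents are therefore among the $-x\ell/\kappa$ with $x\in\Omega$. So a negative exponent of $(G|\gamma)\Theta_b$ has the form $(k^2-x\ell d)/(\kappa d)$, with $k$ odd and $k^2<x\ell d\le B\ell d$. Such a term survives $\CC^s$ only if $k^2\equiv x\ell d\pmod Q$, which Definition~\ref{def:adm}(i) excludes.
\end{proof}

\begin{lemma}\label{lem:GH}
If $G\in\KK$, then $H\in\KK$.
\end{lemma}

\begin{proof}
Write $G=V_{\ell_1}F+(H+U_{\ell_2}F)$. The bracket is fixed by $\Gamma(3\ell_2)$. Hence
\[
V_{\ell_1}F+(V_{\ell_1}F)|\gamma=G+G|\gamma\in\KK\qquad\text{for all }\gamma\in\Gamma(3\ell_2).
\]
By the Chinese remainder theorem, the $\ell_1+1$ coset representatives in \eqref{eq:trace} can be taken in $\Gamma(3\ell_2)$. Sum over them. As $\ell_1+1$ is even, the sum is $T_{\ell_1}F=H$.
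\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
We distinguish two cases.

\medskip\noindent\fbox{Case $G\notin\KK$}\ \
By Lemma~\ref{lem:nopole}, Proposition~\ref{prop:support} applies to $G$ with $L=3\ell_1\ell_2$. Here $I$ is bounded in terms of $r$. We obtain $\gg\sqrt d$ classes $b$ with $\ord\Psi_b(G)\le2I$. For each of them, \eqref{eq:psi} gives an integer $m$ and an odd $k\equiv b\pmod d$ such that
\[
G[m]\ne0,\qquad Q\mid dm+k^2,\qquad dm+k^2\le2I\kappa dQ .
\]
Then $0<m\le2I\kappa Q<N/\ell_2$ and $k^2\le BdQ$. By \eqref{eq:model}, $m\in E^*$. Different classes $b$ give different $k$, so we have $\gg\sqrt d$ pairs satisfying \eqref{eq:pairs}.

\medskip\noindent\fbox{Case $G\in\KK$}\ \
Now $H\in\KK$ by Lemma~\ref{lem:GH}, so every inner sum in \eqref{eq:psi} vanishes for $g=H$. We use those in which $n$ is a square. Put $W=2\kappa\ell_1$ and $\theta=2\sqrt Q/d$. Let $\mathcal A$ be the set of integers $1\le a\le\sqrt d/W$ for which the fractional part of $a\theta$ lies in $(1/W,2/W)$. The Erd\H os--Tur\'an inequality \cite[Chapter~2, Theorem~2.5]{KN} gives, for every $J\ge1$,
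\[
\#\mathcal A=\frac{\sqrt d}{W^2}+O\Big(1+\frac{\sqrt d}{J}+\sum_{h\le J}\frac1{h\|h\theta\|}\Big),
\]
with an absolute constant. Fix $J$ large in terms of $W$, and take $B\ge J$. By Definition~\ref{def:adm}(ii), the last sum is $O(Jd^{1/4})$. As $d>B$, we get $\#\mathcal A\ge\sqrt d/(2W^2)$ for $B$ large.

Fix $a\in\mathcal A$ and put $y=Wa\sqrt Q$, so that $y^2\le dQ$. In \eqref{eq:psi} take $n=(Wa)^2$ and $b\equiv y\pmod d$. The pairs $(m,k)$ in the inner sum are exactly
\[
k=y-dt,\qquad m=t(2y-dt),\qquad\text{where } t\in\Z \text{ and }\gcd(t,2\kappa)=1 .
\]
Suppose that one of them has $m\le0$ and $H[m]\neq0$. Then $m=-u\ell\ell_1$ with $1\le u\le|b_r|$. So $k^2=y^2+u\ell_1\ell d$ is at most $B\ell d$ and is congruent to $u\ell_1\ell d$ modulo $Q$. This contradicts Definition~\ref{def:adm}(i). Hence
\begin{equation}\label{eq:fibre}
\sum_{\substack{0<t<2y/d\\ \gcd(t,2\kappa)=1}}H[\,t(2y-dt)\,]=0 .
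\end{equation}

Each $m=t(2y-dt)$ in \eqref{eq:fibre} satisfies $0<m\le y^2/d\le Q<N/\ell_2$. Since $8\kappa\ell_1$ divides $2y$, we have $m\equiv-dt^2\pmod{8\kappa\ell_1}$. Thus $m\equiv-1\pmod{8\kappa}$, and $\ell_1\mid m$ if and only if $\ell_1\mid t$. If none of these $m$ lay in $E^*$, then by \eqref{eq:model} the left side of \eqref{eq:fibre} would be the parity of
\[
\#\{0<t<Wa\theta\mid\gcd(t,W)=1\}=\varphi(W)\lfloor a\theta\rfloor+1 .
\]
Here we used $2y/d=Wa\theta$ and $a\in\mathcal A$. This number is odd, because $\varphi(W)$ is even, and that contradicts \eqref{eq:fibre}.

So each $a\in\mathcal A$ gives a pair satisfying \eqref{eq:pairs} with $k\equiv Wa\sqrt Q\pmod d$. These classes are distinct, and again there are $\gg\sqrt d$ pairs. \qed

\section{Proof of the counting proposition}\label{sec:counting}

We need the case of rational points over $\Q$ of \cite[Conjecture~2.3]{V}. That conjecture is proved in \cite[Theorem~A]{OAI}; we follow the statement given in \cite[Conjecture~2.1 and Theorem~2.2]{EC}.

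\begin{theorem}[Vojta's inequality]\label{thm:vojta}
Let $V$ be a smooth projective variety over $\Q$ with canonical divisor $K_V$. Let $\mathfrak D$ be a reduced normal crossings divisor, let $A$ be a big divisor, and let $\varepsilon>0$. There is a proper Zariski closed subset $Z\subset V$ containing $\mathfrak D$ such that
\[
h_{K_V+\mathfrak D}(P)\le N^{(1)}(\mathfrak D,P)+\varepsilon\,h_A(P)+O(1)\qquad\text{for all }P\in V(\Q)\setminus Z .
\]
Here $h$ denotes a logarithmic Weil height, and $N^{(1)}(\mathfrak D,P)$ is the sum of $\log p$ over the primes $p$ at which $P$ meets $\mathfrak D$ in a fixed model over $\Z$.
\end{theorem}

Write $\rad(y)$ for the product of the primes dividing $y$.

\begin{corollary}\label{cor:gcd}
For each $n\ge3$ there are a constant $C_n$ and a nonzero homogeneous polynomial $R_n$ in $n$ variables with the following property. If $y_1,\dots,y_n$ are positive integers with greatest common divisor $1$ and $R_n(y_1,\dots,y_n)\ne0$, then
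\[
\gcd(y_2-y_1,\dots,y_n-y_1)^{n-2}\le C_n\,\rad(y_1\cdots y_n)\,\max_iy_i^{1/n}.
\]
\end{corollary}

\begin{proof}
Let $V$ be the blow-up of $\PP^{n-1}$ at $(1:\dots:1)$, with exceptional divisor $\mathfrak E$. Let $A$ be the pullback of a hyperplane, which is big. Let $\mathfrak D$ be the pullback of the $n$ coordinate hyperplanes. These avoid the centre of the blow-up, so $\mathfrak D$ has normal crossings. As $K_V\sim-nA+(n-2)\mathfrak E$, we have $K_V+\mathfrak D\sim(n-2)\mathfrak E$. For $P=(y_1:\dots:y_n)$ different from the centre,
\[
h_A(P)=\log\max_iy_i+O(1),\qquad N^{(1)}(\mathfrak D,P)=\log\rad(y_1\cdots y_n)+O(1).
\]
The finite places contribute $\log\gcd(y_2-y_1,\dots,y_n-y_1)+O(1)$ to $h_{\mathfrak E}(P)$, and the real place contributes an amount that is bounded below. Apply Theorem~\ref{thm:vojta} with $\varepsilon=1/n$, and choose $R_n$ vanishing on the image of $Z\cup\mathfrak E$.
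\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
First suppose that $(DK)^{1+\varepsilon}\le Q$. We show that the number of pairs is bounded in terms of $\varepsilon$. Fix $n$ with $(n+1)/(1+\varepsilon)\le n-3$. Since $d$ is prime, the ratio $k^2/d$ determines the pair $(d,k)$. Let $\Sigma$ be the set of these ratios, and suppose that $\#\Sigma>\deg R_n$. Then $R_n$ does not vanish on all of $\Sigma^n$. So there are pairs $(d_i,k_i)$ with
\[
R_n(k_1^2/d_1,\dots,k_n^2/d_n)\neq0 .
\]
The integers $k_i^2\prod_{j\ne i}d_j$ are odd, at most $(DK)^n$, and all congruent to $xd_1\cdots d_n$ modulo $Q$. Divide them by their greatest common divisor, which is odd, to obtain $y_1,\dots,y_n$. These are still congruent to each other modulo $Q$. Moreover $R_n(y_1,\dots,y_n)\ne0$ and $\rad(y_1\cdots y_n)\le(DK)^n$. Corollary~\ref{cor:gcd} gives
\[
Q^{n-2}\le C_n(DK)^{n+1}\le C_nQ^{n-3}.
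\]
Hence $\#\Sigma\le DK\le Q\le C_n$. In every case, then, $\#\Sigma\le\max(C_n,\deg R_n)$.

If $(DK)^{1+\varepsilon}>Q$, let $Q'$ be the least power of two with $Q'\ge(DK)^{1+\varepsilon}$. The ratios $k^2/d$ fall into $Q'/Q\le2(DK)^{1+\varepsilon}/Q$ classes modulo $Q'$, and the first case applies to each class.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Fix $B$ as in Proposition~\ref{prop:key}.

\begin{lemma}\label{lem:ii}
Let $Q\ge4$ be a power of $4$, and let $1\le D\le\sqrt Q$. At most $O(D^{3/4}\log Q)$ primes $d\le D$ fail Definition~\ref{def:adm}{\rm(ii)}.
\end{lemma}

\begin{proof}
Such a prime divides $2h\sqrt Q-z$ for some integers $1\le h\le B$ and $|z|\le D^{3/4}$. Each of these $O(D^{3/4})$ integers is positive and has $O(\log Q)$ prime factors.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $Q$ be the power of $4$ with $BQ<N\le4BQ$, and put
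\[
D=\ell^{-\varepsilon/3}\min\big(Q^{1/3},\,Q^2/\ell\big).
\]
Since $Q\gg\ell^{1/2+\varepsilon}$ and $\varepsilon<\frac1{10}$, we have $\ell^\varepsilon\le D\le\sqrt Q$ for large $\ell$. There are $\gg D/\log\ell$ primes $d\equiv1\pmod{24}$ in $(D/2,D]$. We first show that most of them are admissible.

Lemma~\ref{lem:ii} handles condition (ii). For condition (i) take $K=\sqrt{B\ell D}$. Then $DK\ll DQ\ell^{-\varepsilon/6}\le\ell^2$. Apply Proposition~\ref{prop:count}, with $\varepsilon/24$ in place of $\varepsilon$, to each of the $O(1)$ numbers $x\ell$ with $x\in\Omega$. It shows that $O(1+D\ell^{-\varepsilon/12})$ primes $d\le D$ fail (i). So $\gg D/\log\ell$ primes in $(D/2,D]$ are admissible.

By Proposition~\ref{prop:key}, there are $\gg D^{3/2}/\log\ell$ triples $(d,m,k)$ that satisfy \eqref{eq:pairs}, with $d\le D$ an odd prime. Now take $K=\sqrt{BDQ}$. Then $DK\ll Q\ell^{-\varepsilon/2}$, so $(DK)^{1+\varepsilon/2}\ll Q$. By Proposition~\ref{prop:count} with $x=-m$, each $m$ occurs in $O(1)$ triples. Hence
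\[
\#E\ \ge\ \tfrac13\#E^*\ \gg\ \frac{D^{3/2}}{\log\ell}\ \gg\ \frac{\ell^{-\varepsilon/2}}{\log\ell}\min\Big(N^{1/2},\ \frac{N^3}{\ell^{3/2}}\Big).
\]
For large $\ell$ this proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:A}}
We may assume that $\varepsilon<\frac1{10}$. Put $N=X^{3/8}$, and let $\ell$ be a prime with $\frac14X^{5/8}<\ell\le\frac12X^{5/8}$. For large $X$ we have $\ell^{1/2+\varepsilon}\le N\le\ell$, and both $N^{1/2}$ and $N^3/\ell^{3/2}$ are at least $X^{3/16}$. Theorem~\ref{thm:B} gives at least $X^{3/16-5\varepsilon/8}$ indices
\[
n'=\ell n+\delta_{\ell,r}\le\ell(N+1)\le X
\]
with $p_r(n')$ even. For each of them, $\ell$ divides the nonzero integer $m_rn'+b_r=O(X)$. As $\ell\gg X^{5/8}$, no index arises from two primes. Summing over the $\gg X^{5/8}/\log X$ primes $\ell$ gives at least $X^{13/16-\varepsilon}$ even values when $X$ is large. \qed

\subsection{Proof of Theorem \ref{thm:C}}
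We may assume that $\varepsilon<\frac1{10}$. For $N=\ell^{1/2+\varepsilon}$ the lower bound in Theorem~\ref{thm:B} is positive. \qed

\begin{remark}\label{rk:free}
Let $0<\varepsilon<\frac1{10}$. Without Theorem~\ref{thm:vojta}, the conclusion of Theorem~\ref{thm:C} still holds for all but $O(Y^{1-\varepsilon/2})$ primes $\ell\in(Y,2Y]$. Take $N=Y^{1/2+\varepsilon}$ and choose $Q$ as above. By Lemma~\ref{lem:ii}, some prime $d\equiv1\pmod{24}$ with $d\asymp Y^\varepsilon$ satisfies Definition~\ref{def:adm}(ii). In (i), each of the $O(\sqrt{Yd})$ choices of $k$ and $x$ allows at most one class of $\ell$ modulo $Q$. So (i) fails for $O(\sqrt{Yd}\cdot Y/Q)=O(Y^{1-\varepsilon/2})$ primes $\ell$. For the others, $E$ is nonempty by Proposition~\ref{prop:key}.
\end{remark}

\appendix
\section*{Appendix: Complements}

The simplest instance of the construction has $d=1$, and is a variant of the congruences in \cite[\S3]{W1}. Modulo~$2$, the series $C=P_1$ is the sum of $q^{k^2}$ over the positive $k$ prime to $6$, and $T_\ell C^{-1}$ is a polynomial in $C^{-1}$ \cite[Lemma~2.1]{W2}. No negative power of $C$ has a constant term, since it is an iterated square of a series with odd exponents. Let $Q\ge8$ be an odd power of two, and let $\ell>Q$ be a prime with $\ell\equiv17\pmod{24}$. The constant term of $(T_\ell C^{-1})\cdot C\cdot C^{-Q}$ then gives
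\[
\sum_{\substack{0<k<\sqrt Q\\ \gcd(k,6)=1}}p\Big(\frac{\ell(Q-k^2)+1}{24}\Big)\equiv0\pmod 2,
\]
unless $\ell\equiv k^2\pmod Q$ for some $k$ prime to $6$ with $k^2\le\ell+Q$. For example, $Q=32$ and $\ell=41$ give $p(53)+p(12)=329931+77$. When $\ell$ is a small multiple of $Q^2$, this is a relation among about $n^{1/6}$ partition values of index at most $n$. Euler's recurrence has about $n^{1/2}$ terms.

These relations are homogeneous, and this is why we obtain only even values. A sequence of odd values violates every relation with an odd number of terms, which is what the case $G\in\KK$ in Section~\ref{sec:key} uses. A sequence of even values violates none. To count odd values by the same method, one would need to show that $T_\ell f\notin\KK$ for many admissible $d$ near $Q^{1/3}$. We have not been able to prove this.

\end{document}
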